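\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Ib}{\mathbb{I}}
\newcommand{\Hn}{\mathsf{H}}
\newcommand{\In}{\mathsf{I}}
\newcommand{\hd}{\mathrm{h}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Tb}{\mathbf{T}}
\newcommand{\bmax}{b_{\max}}

\begin{document}
\title{Secure GDoF Region of the Gaussian Wiretap Channel with Any Number of Users and Helpers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $K$ transmitters that send confidential messages to one receiver over a Gaussian channel observed by an eavesdropper. Any of them may be a pure helper, and all $2K$ link strengths are arbitrary. When the eavesdropper's coefficients fade and are unknown to the transmitters, we determine the entire secure generalized degrees-of-freedom (GDoF) region. It is described by a finite linear program, and it gives the secrecy capacity region to within $O(\log\log P)$ bits for every choice of the legitimate coefficients. In the optimal scheme, the transmitters deliver sums of private keys to the receiver in some time slots and jam with these keys in others. For one message and fixed, known coefficients, we find the secrecy capacity to within a constant gap outside an outage set. This second result allows any number of helpers, provided that at most one of them is dominant at the eavesdropper.
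\end{abstract}

\section{Introduction}

The wiretap channel of Wyner \cite{Wyner} and of Csisz\'ar and K\"orner \cite{CK} supports a positive secure rate only when the legitimate receiver has some advantage over the eavesdropper. Other transmitters can create such an advantage by jamming \cite{TY,Tang}, and structured jamming makes it grow with the signal-to-noise ratio \cite{HY}. The basic question is how much secure rate a given set of users and helpers can support.

When all links are equally strong, the answer is known in terms of secure degrees of freedom (DoF). Xie and Ulukus showed that $M$ helpers yield $\frac{M}{M+1}$ for almost all gains \cite{XU14}, even without channel state information (CSI) on the eavesdropper \cite{XU13}. Mukherjee, Xie and Ulukus showed that $K$ users without this CSI have sum secure DoF $\frac{K-1}{K}$ \cite{MXU}. Finite-power rates based on lattices appear in \cite{BS}. Links of different strengths call for the GDoF metric \cite{ETW}, and here the results we know of concern two transmitters. Fritschek and Wunder \cite{FW} gave bounds that meet in part of the parameter range, when both transmitters reach the eavesdropper with the same strength. Chen and Geng \cite{CG} determined the secure GDoF of the symmetric channel with one helper and full CSI. They pointed to asymmetric channels and to the constant-gap capacity as the next steps. Chan and Jafar \cite{CJ} solved the Z interference channel under finite precision CSI, where structured codes lose their advantage.

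This work treats any number of transmitters with arbitrary link strengths. The main contribution is the secure GDoF \emph{region} when the transmitters know their own channels but not the fading of the eavesdropper, which is the CSI model of \cite{MXU}. Structured codes remain useful in this model, and a new mechanism appears. In some slots, a group of transmitters sends private keys whose sum the receiver learns. In other slots, the group jams with linear functions of these keys, which the receiver can cancel. We give a channel in which the helpers gain nothing if the eavesdropper is jammed up to the same power level in every slot, but gain GDoF if keys are carried between slots. The second contribution concerns fixed, known coefficients, as in \cite{CG}. For one message and any number of helpers, at most one of which is dominant, we obtain the secrecy capacity to within a constant gap. We also give a closed form for the symmetric channel with $M$ helpers. For $M=1$ it shows that the whole curve of \cite{CG} is achievable without eavesdropper CSI.

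The converse has two main steps. The first extracts from an arbitrary code a threshold for each slot, below which the eavesdropper is flooded and above which no message is sent. It uses the aligned images argument of Davoodi and Jafar \cite{DJ,DJ2}, which is close to Kaufman's proof of the projection theorem \cite{Kaufman}. The second step shows that the jamming entropy at the receiver is supermodular on a two-dimensional grid, and its second differences are the key rates. We also use the bound on the entropy of a helper from \cite{XU14}, applied here between two power levels. The scheme builds on the alignment of blind jammers at the receiver \cite{XU13} and on the decoding of sums \cite{NG}.

Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the results. Sections~\ref{sec:conv} and~\ref{sec:ach} contain the converse and the scheme for unknown fading. Section~\ref{sec:known} treats known coefficients, and Section~\ref{sec:concl} concludes. We write $\Hb$, $\hd$ and $\Ib$ for entropy, differential entropy and mutual information in bits. Logarithms are to base $2$. We let $[K]=\{1,\dots,K\}$ and $(x)^+=\max\{x,0\}$, and $\{x\}$ is the fractional part of a real number $x$. The symbols $\vee$ and $\wedge$ denote pointwise maximum and minimum, and the maximum of an empty set is $0$.

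\section{System model}\label{sec:model}

There are $K\ge2$ transmitters. Let $P\ge16$, $\rho=\sqrt P$ and $L=\frac12\log P$. In slot $t$, the legitimate receiver and the eavesdropper observe
\begin{equation}
y_1(t)=\sum_{i=1}^K\rho^{\alpha_i}h_ix_i(t)+z_1(t),\qquad
y_2(t)=\sum_{i=1}^K\rho^{\beta_i}g_i(t)x_i(t)+z_2(t).
\end{equation}
The noises are independent $\mathcal N(0,1)$ variables, and $\frac1n\sum_{t=1}^n\E x_i(t)^2\le1$. The strengths $\alpha_i,\beta_i\ge0$ and the coefficients $h_i\in[1,2]$ are arbitrary and known to all nodes. We consider two settings for $g=(g_i(t))$.
\begin{itemize}
\item \emph{Unknown fading.} The $g_i(t)$ are i.i.d., with a bounded density and a finite second moment. They are independent of the messages, inputs and noises, and the eavesdropper knows them.
\item \emph{Known coefficients.} The $g_i(t)=g_i\in[1,2]$ are constants known to all nodes.
\end{itemize}

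Transmitter $i$ has a uniform message $w_i$ of rate $R_i$ and private randomness, all mutually independent. A helper is a transmitter with $R_i=0$. Let $w=(w_1,\dots,w_K)$. A rate tuple is achievable if there are codes for which the probability of error in decoding $w$ from $y_1^n$ and the leakage rate $\frac1n\Ib(w;y_2^n\mid g)$ both tend to zero. Our schemes in fact make $\Ib(w;y_2^n\mid g)$ tend to zero. The secure GDoF region is the set of limits of $(R_1,\dots,R_K)/L$ over achievable tuples as $P\to\infty$.

We say that amplitude $\rho^x$ is at \emph{level} $x$. A transmitter with $\beta_i>\alpha_i$ can raise the eavesdropper's noise floor by $\beta_i-\alpha_i$ levels without disturbing the receiver. This suggests the definitions
\begin{equation}\label{eq:norm}
\kappa=\max_i(\beta_i-\alpha_i)^+,\qquad b_i=(\beta_i-\kappa)^+,\qquad s_i=\alpha_i-b_i,\qquad \lambda_i(T)=\min\{\alpha_i,T+s_i\}.
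\end{equation}
Note that $0\le s_i\le\alpha_i$. Let $\bmax=\max_ib_i$. Transmitter $i$ can reach level $\lambda_i(T)$ at the receiver while staying at most $T$ levels above the raised floor of the eavesdropper.

\section{Main results}\label{sec:main}

A \emph{key class} is a pair $p=(a_p,s_p)$ in the grid $\Pc=\{\alpha_1,\dots,\alpha_K\}\times\{s_1,\dots,s_K\}$. Transmitter $i$ is a \emph{member} of $p$, written $i\in p$, if $\alpha_i\ge a_p$ and $s_i\ge s_p$. Let $\Ec$ be the set of pairs $(i,p)$ with $i\in p$. Let $\lambda_p(T)=\min\{a_p,T+s_p\}$, so that $\lambda_p\le\lambda_i$ for every member $i$. For $S\subseteq[K]$, $A\subseteq\Pc$ and $B\subseteq\Ec$, put
\[
\lambda_{S,A}(T)=\max_{i\in S}\lambda_i(T)\vee\max_{p\in A}\lambda_p(T),\qquad
\tau_B(T)=\max_{(i,p)\in B}\bigl(\lambda_p(T)-s_i\bigr)^+ .
\]
Define $\Dc$ as the set of all $d\in\mathbb R_+^K$ for which there are a random variable $T\in[0,\bmax]$ and numbers $\mu_p\ge0$ such that
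\begin{align}
\sum_{i\in S}d_i+\sum_{p\in A}\mu_p&\le\E\,\lambda_{S,A}(T)&&\text{for all }S\subseteq[K],\ A\subseteq\Pc,\label{eq:R}\\
\E\,T&\le\E\,\tau_B(T)+\sum_{(i,p)\in\Ec\setminus B}\mu_p&&\text{for all }B\subseteq\Ec.\label{eq:E}
\end{align}
These functions of $T$ are affine between consecutive points of
\[
\mathcal T=[0,\bmax]\cap\bigl\{0,\ \bmax,\ s_l-s_m,\ \alpha_j-s_k+s_l-s_m:\ j,k,l,m\in[K]\bigr\}.
\]
Moving the mass of $T$ to the two neighboring points of $\mathcal T$, with the same conditional mean, changes none of the expectations. We may therefore assume $T\in\mathcal T$. Then \eqref{eq:R}--\eqref{eq:E} is a finite linear system in $d$, $\mu$ and the law of $T$, and $\Dc$ is a polytope.

\begin{theorem}\label{thm:main}
Under unknown fading, for all $K$, all link strengths and all $h_1,\dots,h_K\in[1,2]$, the secure GDoF region is $\Dc$. More precisely, there is a constant $c$, depending only on $K$, the strengths and the fading law, such that the following hold for every $P$.

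(a) For each achievable tuple there is $d\in\Dc$ with $R_i\le Ld_i+c\log L$ for all $i$.

(b) For each $d\in\Dc$, the rates $R_i=(Ld_i-c\log L)^+$ are achievable.
\end{theorem}
\begin{proof}
Part (a) is proved in Section~\ref{sec:conv} and part (b) in Section~\ref{sec:ach}.
\end{proof}

\begin{remark}\label{rem:hall}
In the scheme, $T$ is the \emph{threshold} up to which the eavesdropper is flooded in a slot. Each member of $p$ holds its own key of rate $\mu_p$. The two conditions are Hall's conditions for two assignment problems, with lengths averaged over the slots. At the receiver, message $i$ needs length $d_i$ below $\lambda_i(T)$, and class $p$ needs length $\mu_p$ below $\lambda_p(T)$, without overlap. At the eavesdropper, all of $(0,T]$ must be covered, and each pair $(i,p)$ can cover length $\mu_p$ below $\lambda_p(T)-s_i$. Thus a class is paid for once at the receiver and works once per member at the eavesdropper. If all strengths equal $1$, there is a single class. The conditions become $\sum_id_i+\mu\le\E T\le K\mu$, which gives the region $\sum_id_i\le\frac{K-1}K$ of \cite{MXU}.
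\end{remark}

\begin{remark}\label{rem:ex}
The threshold must in general vary from slot to slot. Take $(\alpha_1,\alpha_2,\alpha_3)=(4,5,5)$ and $(\beta_1,\beta_2,\beta_3)=(1,5,4)$, with transmitters $2$ and $3$ as helpers. The secure GDoF without helpers is $3$, and no constant $T$ gives more (Appendix~\ref{app:ex}). The assignment in Table~\ref{tab:ex} achieves $10/3$. In two thirds of the slots, transmitter $2$ hides the message with a key whose effect the receiver can remove, because it learned the key sum in the other slots.
\end{remark}

\begin{table}[t]
\caption{Assignment of levels for Remark~\ref{rem:ex}. Class $p=(5,0)$ has members $2,3$ and $\mu_p=1/3$. Class $q=(4,0)$ has members $1,2,3$ and $\mu_q=2/3$.}\label{tab:ex}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}\hline
 & $T=5$, probability $1/3$ & $T=1$, probability $2/3$\\\hline
Receiver & $w_1$: $(0,2]$;\ \ $q$: $(2,4]$;\ \ $p$: $(4,5]$ & $w_1$: $(0,4]$\\\hline
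Eavesdropper & $(1,q)$: $(0,1]$;\ \ $(3,q)$: $(1,3]$;\ \ $(3,p)$: $(3,4]$;\ \ $(2,p)$: $(4,5]$ & $(2,q)$: $(0,1]$\\\hline
\end{tabular}
\end{table}

Now let transmitter $1$ have the only message, and denote the secrecy capacity by $C$. A \emph{profile} is a nondecreasing $1$-Lipschitz function $G$ on $[0,\infty)$ with $G(0)=0$. It describes how much jamming lies below each level at the receiver. Put $\Gamma_i(\tau,\tau')=G(\lambda_i(\tau'))-G(\lambda_i(\tau))$. Let $d^*$ be the maximum of $\lambda_1(T)-G(\lambda_1(T))$ over all constants $T\in[0,\bmax]$ and all profiles such that
\begin{equation}\label{eq:fill}
\sum_{i=1}^K\Gamma_i(\tau,T)\ge T-\tau\qquad\text{for all }\tau\in[0,T].
\end{equation}
The maximum exists by compactness. Call helper $i$ \emph{dominant} if $b_i-b_1>(\alpha_i-\alpha_1)^+$. Such a helper is stronger than transmitter $1$ at the eavesdropper, and by a larger margin than at the receiver.

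\begin{theorem}\label{thm:known}
Consider one message, $K-1$ helpers and known coefficients. There is a constant $c$, depending only on $K$, such that the following hold for all strengths, all $h$ and all $P$.

(a) For each $\delta\in(0,1)$, we have $C\ge Ld^*-c-\log\frac1\delta$ for all $(g_1,\dots,g_K)\in[1,2]^K$ outside a set of Lebesgue measure at most $\delta$.

(b) If at most one helper is dominant, then $C\le Ld^*+c$ for every $g$. In this case $d^*$ is also the secure GDoF under unknown fading.
\end{theorem}
\begin{proof}
See Section~\ref{sec:known}.
\end{proof}

The exceptional set in (a) is an outage set in the sense of \cite{NM,CG}. The next result solves the symmetric channel in both settings, even though all of its helpers are dominant when $1/2<\alpha<1$ or $\alpha\in(0,1/2]$.

\begin{corollary}\label{cor:sym}
Let $\alpha_1=1$ and $\beta_1=\alpha$, and let each of $M\ge1$ helpers have $\alpha_i=\alpha$ and $\beta_i=1$. Under unknown fading the secure GDoF is
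\[
d_M(\alpha)=\begin{cases}
1 & 0\le\alpha\le\frac12\\
1-\frac{2\alpha-1}{M} & \frac12\le\alpha\le\frac34\\
1-\frac{2-2\alpha}{M} & \frac34\le\alpha\le\frac{3M+2}{4M+2}\\
1-\frac{2\alpha-1}{M+1} & \frac{3M+2}{4M+2}\le\alpha\le1\\
\frac{M\alpha}{M+1} & 1\le\alpha\le\frac{2M+2}{2M+1}\\
(2-\alpha)^+ & \frac{2M+2}{2M+1}\le\alpha .
\end{cases}
\]
With known coefficients, both bounds on $C$ in Theorem~\ref{thm:known} hold with $d^*=d_M(\alpha)$.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:sym}.
\end{proof}

\section{Converse}\label{sec:conv}

Fix a code with $n$ so large that $\Hb(w\mid y_1^n)\le n$ and $\Ib(w;y_2^n\mid g)\le n$, and let $d_i=R_i/L$. We write $\Hn=\Hb/(nL)$ and $\In=\Ib/(nL)$. In this section, $\lesssim$ means $\le$ up to an additive term $O(\log L/L)$. For a real $v$ and a level $x\ge0$, let
\[
[v]_x=\bigl\lfloor v/2^{\lceil xL\rceil}\bigr\rfloor
\]
be the part of $v$ above level $x$. It is a function of $[v]_{x'}$ for every $x'\le x$. We apply this notation to sequences slot by slot.

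We first pass to a deterministic channel, as in \cite{DJ,MXU}. Define
\[
U_i(t)=\lfloor\rho^{\alpha_i}h_ix_i(t)\rfloor\bmod2^{\lceil\alpha_iL\rceil},\qquad c_i(t)=\rho^{-s_i}g_i(t)/h_i,
\]
\[
Y(t)=\sum_iU_i(t),\qquad Z(t)=\Bigl\lfloor\sum_ic_i(t)U_i(t)\Bigr\rfloor .
\]
The pairs $(w_i,U_i)$ are mutually independent.

\begin{lemma}\label{lem:det}
In both settings, $\Hn(w\mid Y)=O(1/L)$ and $\In(w;Z\mid g)=O(1/L)$. The constants depend only on $K$ and, under fading, on the fading law.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:det}.
\end{proof}

Let $\Gc$ consist of $\bmax$ and the multiples of $1/L$ in $[0,\bmax]$. The next lemma finds the thresholds. They are allowed to depend on the transmitted codewords $U=(U_1,\dots,U_K)$.

\begin{lemma}\label{lem:thr}
There is a function $\Tb=(T(1),\dots,T(n))\in\Gc^n$ of $U$ with the following property. Let $T=T(t)$ for an independent uniform slot $t$, and let $V=(\Tb,[U_1]_{\Tb+s_1},\dots,[U_K]_{\Tb+s_K})$. Then
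\begin{equation}\label{eq:thr}
\Hn(Z\mid g)\gtrsim\E\,T+\Hn(V).
\end{equation}
\end{lemma}

For a function $\varphi:[0,\bmax]\to[0,\infty)$, let $[Y]_\varphi$ be the sequence $[Y(t)]_{\varphi(T(t))}$, and similarly for $U_i$. Define
\[
F(\varphi)=\Hn(Y\mid[Y]_\varphi,V,w).
\]
This is the entropy of the jamming that lies below $\varphi$ at the receiver.

\begin{lemma}\label{lem:F}
The function $F$ is nondecreasing, $F(0)=0$, and $F(\varphi\vee\varphi')+F(\varphi\wedge\varphi')\ge F(\varphi)+F(\varphi')$. Moreover, for some $\eta=O(\log L/L)$,
\begin{align}
\sum_{i\in S}d_i+F(\varphi)&\le\E\,\varphi(T)+\eta&&\text{if }\varphi\ge\lambda_i\text{ for all }i\in S,\label{eq:F1}\\
\E\,T&\le\E\,\tau(T)+\sum_{i=1}^K\bigl(F(\lambda_i)-F(\lambda_i\circ\tau)\bigr)+\eta&&\text{if }0\le\tau(x)\le x\text{ for all }x.\label{eq:F2}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:keys}
Suppose that $d$, a random variable $T$ and a function $F$ have the properties in Lemma~\ref{lem:F} for some $\eta\ge0$. Then there are $\mu_p\ge0$ for which \eqref{eq:R} and \eqref{eq:E} hold with $\eta$ added to their right sides.
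\end{lemma}

These lemmas are proved in the subsections below. After we move $T$ onto $\mathcal T$, they show that $d$ is part of a point that violates a fixed, feasible, finite linear system by $O(\log L/L)$. Hoffman's theorem \cite{Hoffman} states that the distance from a point to the solution set of such a system is at most a constant times the largest violation. Hence $d$ is within $O(\log L/L)$ of $\Dc$, which is Theorem~\ref{thm:main}(a).

\subsection{Proof of Lemma~\ref{lem:thr}}

Let $U'$ be an independent copy of $U$, and let $Z'$ be its output under the same $g$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\Hb(Z\mid g)=-\E\log\Pr[Z'=Z\mid U,g]\ge-\E\log\Pr[Z'=Z\mid U].
\end{equation}
Fix values $u,u'$. Let $\tau(t)$ be the least point of $\Gc$ such that $|u_i(t)-u'_i(t)|\le2^{\lceil(\tau(t)+s_i)L\rceil}$ for all $i$. The point $\bmax$ always qualifies. If $\tau(t)>0$, then minimality gives an $i$ with $|u_i(t)-u_i'(t)|>\rho^{\tau(t)+s_i}/2$. Given the other coefficients, the event $Z'(t)=Z(t)$ confines $g_i(t)$ to an interval of length $8\rho^{-\tau(t)}$. The fading is independent across slots, so
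\[
\Pr[Z'=Z\mid U=u,U'=u']\le c_0^n\rho^{-|\tau|},\qquad|\tau|=\sum_t\tau(t),
\]
for a constant $c_0\ge1$.

For $\tau\in\Gc^n$, call $N_\tau(u)=([u_i]_{\tau+s_i})_{i\in[K]}\in\mathbb Z^{Kn}$ the cell of $u$. For the $\tau$ just defined, $N_\tau(u)$ and $N_\tau(u')$ differ by at most $1$ in each coordinate. The function
\[
q_\tau(k)=3^{-Kn}\Pr\bigl[\|N_\tau(U')-k\|_\infty\le1\bigr]
\]
is a probability mass function on $\mathbb Z^{Kn}$. Summing over $u'$, grouped by $\tau$, gives
\[
\Pr[Z'=Z\mid U=u]\le(c_03^K|\Gc|)^n\max_{\tau\in\Gc^n}\rho^{-|\tau|}q_\tau(N_\tau(u)).
\]
Let $\Tb(u)$ be a maximizer. Gibbs' inequality, applied for each value of $\Tb$, gives $-\E\log q_\Tb(N_\Tb(U))\ge\Hb(N_\Tb(U)\mid\Tb)$. Thus \eqref{eq:jensen} yields
\[
\Hb(Z\mid g)\ge nL\,\E T+\Hb(V\mid\Tb)-n\log(c_03^K|\Gc|).
\]
Since $|\Gc|\le\bmax L+2$, we have $\Hn(\Tb)\lesssim0$, and \eqref{eq:thr} follows.\hfill$\square$

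\subsection{Proof of Lemma~\ref{lem:F}}

Given $\Tb$, the variable $[Y]_{\varphi\wedge\varphi'}$ is equivalent to the pair $([Y]_\varphi,[Y]_{\varphi'})$, and $[Y]_{\varphi\vee\varphi'}$ is a function of each of the two. Also $[Y]_0=Y$. The first three claims follow from the submodularity of entropy.

Next we record two facts. First, conditioning on $V$ nearly preserves independence. For any $S,S'\subseteq[K]$,
\begin{equation}\label{eq:ind}
\In(w_S,U_S;w_{S^c},U_{S^c}\mid V,w_{S'})\le\In(w_S,U_S;w_{S^c},U_{S^c}\mid\Tb)\le\Hn(\Tb)\lesssim0 .
\end{equation}
The first inequality holds because, given $\Tb$, each further conditioning variable is a function of one of the two sides. Second, $V$ determines $U_i(t)$ up to an additive term in $[0,2^{\lceil\lambda_i(T(t))L\rceil})$. So if $\varphi\ge\lambda_i$ for all $i\in S$, then $[Y]_\varphi$ has at most $K+1$ possible values per slot given $(V,U_{S^c})$, and
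\begin{equation}\label{eq:top}
\Hn([Y]_\varphi\mid V,U_{S^c})\lesssim0 .
\end{equation}

Let $\tau$ be as in \eqref{eq:F2}, and put $N=([U_i]_{\lambda_i\circ\tau})_{i\in[K]}$. Given $N$, $\Tb$ and $g$, the output $Z(t)$ takes at most $2\rho^{\tau(T(t))}\sum_i|g_i(t)|+2$ values. Lemmas~\ref{lem:thr} and~\ref{lem:det} then give
\begin{equation}\label{eq:sandwich}
\E T+\Hn(V)\lesssim\Hn(Z\mid g)\lesssim\Hn(Z\mid w,g)\lesssim\Hn(V\mid w)+\Hn(N\mid V,w)+\E\,\tau(T).
\end{equation}
When $\tau$ is the identity, $N$ is a function of $V$, and \eqref{eq:sandwich} says that
\begin{equation}\label{eq:nomsg}
\In(w;V)\lesssim0 .
\end{equation}
For general $\tau$ it gives
\begin{equation}\label{eq:flood}
\E T\lesssim\E\,\tau(T)+\sum_i\Hn([U_i]_{\lambda_i\circ\tau}\mid V,w).
\end{equation}
Let $\varphi=\lambda_i\circ\tau\le\lambda_i$, and let $U_{-i}$ denote the inputs other than $U_i$. Then
\begin{align*}
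F(\lambda_i)-F(\varphi)&=\Hn([Y]_\varphi\mid[Y]_{\lambda_i},V,w)\ge\Hn([Y]_\varphi\mid[Y]_{\lambda_i},V,w,U_{-i})\\
&\gtrsim\Hn([Y]_\varphi\mid V,w,U_{-i})\gtrsim\Hn([U_i]_\varphi\mid V,w,U_{-i})\gtrsim\Hn([U_i]_\varphi\mid V,w).
\end{align*}
The first step on the second line is \eqref{eq:top}. The second holds because $[Y]_\varphi$ and $U_{-i}$ leave at most two values of $[U_i]_\varphi$ per slot. The third is \eqref{eq:ind}. Inserting this in \eqref{eq:flood} proves \eqref{eq:F2}.

Now let $S$ and $\varphi$ be as in \eqref{eq:F1}. By \eqref{eq:nomsg}, \eqref{eq:ind} and \eqref{eq:top},
\[
\In(w_S;V,[Y]_\varphi\mid w_{S^c})\le\In(w;V)+\In(w_S;U_{S^c}\mid V,w_{S^c})+\Hn([Y]_\varphi\mid V,U_{S^c})\lesssim0 .
\]
Together with $\Hn(w\mid Y)\lesssim0$, this gives
\begin{align*}
\sum_{i\in S}d_i&\lesssim\Hn(w_S\mid w_{S^c},V,[Y]_\varphi)\lesssim\In(w_S;Y\mid w_{S^c},V,[Y]_\varphi)\\
&\le\Hn(Y\mid[Y]_\varphi,\Tb)-F(\varphi)\lesssim\E\,\varphi(T)-F(\varphi),
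\end{align*}
which is \eqref{eq:F1}.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:keys}}

Number the distinct values of $\alpha_i$, and those of $s_i$, in increasing order, so that a class is an index pair $(j,k)$. Let $\lambda_{j,k}$ be its level function, with $\lambda_{j,k}=0$ if $j=0$ or $k=0$. The structure we use is the identity
\begin{equation}\label{eq:meet}
\lambda_{j,k}\wedge\lambda_{j',k'}=\lambda_{j\wedge j',\,k\wedge k'} .
\end{equation}
Put $F_{j,k}=F(\lambda_{j,k})$ and
\[
\mu_{j,k}=F_{j,k}-F_{j-1,k}-F_{j,k-1}+F_{j-1,k-1}.
\]
Since $\lambda_{j-1,k}\vee\lambda_{j,k-1}\le\lambda_{j,k}$, supermodularity, monotonicity and \eqref{eq:meet} give $\mu_{j,k}\ge0$. The sum of $\mu_{j',k'}$ over $j'\le j$, $k'\le k$ is $F_{j,k}$. In particular,
\begin{equation}\label{eq:own}
F(\lambda_i)=\sum_{p:\,i\in p}\mu_p .
\end{equation}
We claim that for every $A\subseteq\Pc$,
\begin{equation}\label{eq:stair}
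F\Bigl(\max_{p\in A}\lambda_p\Bigr)\ge\sum_{p\in A}\mu_p .
\end{equation}
List the maximal elements of $A$ as $(j_1,k_1),\dots,(j_r,k_r)$, with $j_l$ increasing and $k_l$ decreasing. Let $j_0=0$, $\varphi_0=0$ and $\varphi_l=\varphi_{l-1}\vee\lambda_{j_l,k_l}$. By \eqref{eq:meet}, $\varphi_{l-1}\wedge\lambda_{j_l,k_l}=\lambda_{j_{l-1},k_l}$. Hence
\[
F(\varphi_l)-F(\varphi_{l-1})\ge F_{j_l,k_l}-F_{j_{l-1},k_l}=\sum_{j_{l-1}<j\le j_l}\ \sum_{k\le k_l}\mu_{j,k}.
\]
These rectangles cover $A$, and $\varphi_r=\max_{p\in A}\lambda_p$. Summing over $l$ proves \eqref{eq:stair}.

Taking $\varphi=\lambda_{S,A}$ in \eqref{eq:F1} and using \eqref{eq:stair} gives \eqref{eq:R} with slack $\eta$. For \eqref{eq:E}, take $\tau=\tau_B$ in \eqref{eq:F2}. This is allowed because $\lambda_p(x)\le x+s_i$ for $i\in p$. If $(i,p)\in B$, then $\lambda_p\le\tau_B+s_i$ and $\lambda_p\le\alpha_i$, so $\lambda_p\le\lambda_i\circ\tau_B$. By \eqref{eq:own} and \eqref{eq:stair},
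\[
F(\lambda_i)-F(\lambda_i\circ\tau_B)\le\sum_{p:\,(i,p)\in\Ec\setminus B}\mu_p .
\]
Summing over $i$ gives \eqref{eq:E} with slack $\eta$.\hfill$\square$

\section{Achievability}\label{sec:ach}

Fix $d\in\Dc$, together with $\mu$ and a law of $T$ on $\mathcal T$ that satisfy \eqref{eq:R}--\eqref{eq:E}. We may set $\mu_p=0$ for classes without members. Let $m=\lceil L\rceil$. Choose thresholds $T_1,\dots,T_m\in\mathcal T$ whose empirical law is within $1/m$ of the law of $T$ at each point. Then \eqref{eq:R}--\eqref{eq:E} hold for the empirical law up to $O(1/L)$.

\subsubsection{Codebook}
We treat a block of $m$ slots as one letter of a memoryless channel with inputs $v_1,\dots,v_K$. Keys and other jamming variables are drawn afresh in each block and are part of this channel. Across blocks we use the following form of random binning (cf.~\cite{YA}). A proof is included in Appendix~\ref{app:outer}.

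\begin{lemma}\label{lem:outer}
Consider a memoryless multiple access channel with independent inputs $v_i$ on finite alphabets, legitimate output $y$ and eavesdropper output $z$. Suppose that $\Ib(v;z)\le\ell$, that $r_i\ge\ell+1$ for all $i$, and that $\sum_{i\in S}r_i<\Ib(v_S;y\mid v_{S^c})$ for all nonempty $S$. Then the rates $r_i-\ell-1$ are achievable, with total leakage tending to zero.
\end{lemma}

\subsubsection{Constellation and alignment}
For each $(i,p)\in\Ec$, transmitter $i$ draws a private key $u_{i,p}$ uniformly from $\{0,\dots,Q_p-1\}$, where $Q_p=\lceil\rho^{m\mu_p}\rceil$. The members of $p$ share public multipliers $\theta_{p,t}$, $t\le m$. For now these are i.i.d.\ uniform on $[0,1)$, and later we fix them. The jamming signal of transmitter $i$ is
\[
J_i(t)=\sum_{p:\,i\in p}\rho^{\lambda_p(T_t)}\{\theta_{p,t}u_{i,p}\}.
\]
The data symbols $v_i(t)$ are independent and uniform on $\{0,\dots,\lceil\rho^{\lambda_i(T_t)}\rceil-1\}$. With $e_i(t)$ i.i.d.\ uniform on $[0,1)$, the transmitter sends
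\begin{equation}\label{eq:signal}
x_i(t)=\frac{\gamma X_i(t)}{h_i\rho^{\alpha_i}},\qquad X_i(t)=v_i(t)+J_i(t)+e_i(t),\qquad\gamma=\frac1{K^2+2}.
\end{equation}
Since $X_i(t)\le\rho^{\lambda_i(T_t)}/\gamma$, we have $|x_i(t)|\le1$. The receiver observes $\gamma\sum_iX_i(t)+z_1(t)$. The keys of a class align there: with $\bar u_p=\sum_{i\in p}u_{i,p}$,
\begin{equation}\label{eq:carry}
\sum_{i\in p}\{\theta_{p,t}u_{i,p}\}=\{\theta_{p,t}\bar u_p\}+k_{p,t},\qquad k_{p,t}\in\{0,\dots,K-1\}.
\end{equation}

\subsubsection{Secure rate analysis}
Let $\bar Z(t)=\lfloor\sum_ic_i(t)J_i(t)\rfloor$, with $c_i(t)$ as in Section~\ref{sec:conv}. The leakage is small once the entropy of $\bar Z$ fills the range below the thresholds.

\begin{lemma}\label{lem:leak}
In either setting, let the inputs have the form \eqref{eq:signal}, with $v,J,e$ independent and nonnegative, $e$ as above, and $X_i(t)\le\rho^{\lambda_i(T_t)}/\gamma$. Then
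\[
\Ib(v;y_2^m\mid g)\le L\sum_{t=1}^mT_t-\Hb(\bar Z\mid g)+O(m),
\]
where the constant depends only on $K$ and, under fading, on the fading law.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:leak}.
\end{proof}

We bound entropies from below by collision probabilities: $\Hb(\xi)\ge-\log\Pr[\xi=\xi']$, where a prime denotes an independent copy under the same $\theta$ and $g$. We also use the following fact. If $u\ne u'$ are integers and $\theta$ is uniform on $[0,1)$, then
\begin{equation}\label{eq:unif}
\Pr\bigl[\{\theta u\}-\{\theta u'\}\in I\bigr]\le|I|\quad\text{for every interval }I.
\end{equation}
Indeed, this difference is congruent modulo $1$ to $\theta(u-u')$, which is uniform modulo $1$.

\subsection{Rate at the legitimate receiver}

For nonempty $S\subseteq[K]$, let
\[
\bar Y_S(t)=\Bigl\lfloor\sum_{i\in S}v_i(t)+\sum_p\rho^{\lambda_p(T_t)}\{\theta_{p,t}\bar u_p\}\Bigr\rfloor .
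\]
Fix $\theta$. By \eqref{eq:carry}, the variables $y_1^m$, $v_{S^c}$ and $(k_{p,t})$ determine $\bar Y_S$ up to an error of bounded mean in each slot. The $k_{p,t}$ have total entropy $O(m)$. So $\Hb(\bar Y_S\mid y_1^m,v_{S^c})=O(m)$, by the fact stated at the start of Appendix~\ref{app:det}. Since $\bar Y_S$ is a function of $(v_S,\bar u)$, and $\Hb(\bar u_p)\le\log(KQ_p)$,
\begin{equation}\label{eq:rx}
\Ib(v_S;y_1^m\mid v_{S^c})\ge\Hb(\bar Y_S)-mL\sum_p\mu_p-O(m).
\end{equation}

We now average the collision probability of $\bar Y_S$ over $\theta$. The probability that $\{p:\bar u_p\ne\bar u_p'\}$ equals a given set $A$ is at most $\prod_{p\notin A}Q_p^{-1}$. Fix such keys. In slot $t$, the maximum $\lambda_{S,A}(T_t)$ is attained by some $i\in S$ or some $p\in A$. In the first case use the randomness of $v_i(t)$, and in the second use \eqref{eq:unif} for $\theta_{p,t}$. Either way, the slot collides with probability at most $2\rho^{-\lambda_{S,A}(T_t)}$. Given the keys, the slots are independent. Hence, by \eqref{eq:R},
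\begin{equation}\label{eq:colrx}
\Pr[\bar Y_S=\bar Y_S']\le2^m\sum_A\rho^{-m\sum_{p\notin A}\mu_p-\sum_t\lambda_{S,A}(T_t)}\le2^{O(m)}\rho^{-m(\sum_p\mu_p+\sum_{i\in S}d_i)} .
\end{equation}

\subsection{Leakage at the eavesdropper}

The probability that $\{(i,p):u_{i,p}\ne u_{i,p}'\}$ equals a given set $B$ is at most $\prod_{(i,p)\in\Ec\setminus B}Q_p^{-1}$. Fix such keys and a slot $t$ with $\tau=\tau_B(T_t)>0$. Let $(i,p)\in B$ attain this maximum, and put $\Delta=\rho^{-s_i}(J_i(t)-J_i'(t))$. The term of $\Delta$ that involves $\theta_{p,t}$ has amplitude $\rho^\tau$. So \eqref{eq:unif} gives $\Pr[|\Delta|\le r]\le2r\rho^{-\tau}$ for all $r>0$.

Given $\theta$, the randomness of $g_i(t)$ bounds the probability of $\bar Z(t)=\bar Z'(t)$ by $\min\{1,c_1/|\Delta|\}$, for a constant $c_1$. The mean of this bound is at most
\[
\int_0^1\min\{1,2c_1\rho^{-\tau}/x\}\,dx=O(L\rho^{-\tau}).
\]
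The estimate $O(L\rho^{-\tau})$ is trivial for $\tau=0$. Given the keys, the slots are again independent. Averaging over $\theta$ and $g$ and using \eqref{eq:E}, we get
\begin{equation}\label{eq:coleve}
\Pr[\bar Z=\bar Z']\le L^{O(m)}\sum_B\rho^{-m\sum_{(i,p)\in\Ec\setminus B}\mu_p-\sum_t\tau_B(T_t)}\le L^{O(m)}\rho^{-\sum_tT_t}.
\end{equation}

\subsection{Completing the proof}

By Markov's inequality, there is one value of $\theta$ for which all $2^K$ bounds \eqref{eq:colrx} and \eqref{eq:coleve} hold up to a factor $2^{K+1}$. Fix it. Then \eqref{eq:rx}, Lemma~\ref{lem:leak} and Jensen's inequality give, for a constant $c_2$,
\[
\Ib(v_S;y_1^m\mid v_{S^c})\ge mL\sum_{i\in S}d_i-c_2m,\qquad\Ib(v;y_2^m,g)\le\ell:=c_2m\log L .
\]
Put $r_i=mLd_i-c_2m-1$. Each transmitter with $r_i<\ell+1$ sets $v_i=0$ and only jams. This affects neither the leakage bound nor the rate bounds for sets $S$ of the remaining transmitters. Apply Lemma~\ref{lem:outer} to the latter and divide by $m$. This proves Theorem~\ref{thm:main}(b).\hfill$\square$

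\section{Proof of Theorem~\ref{thm:known}}\label{sec:known}

In this section all constants depend only on $K$, and $\lesssim$ means $\le$ up to $O(1/L)$. We keep the notation $U_i$, $Y$, $Z$, $\Hn$ and $\In$ of Section~\ref{sec:conv}.

\subsection{Upper bound}

The following bound holds for all link strengths. Its proof also allows any known sequence $g_i(t)\in[1,2]$.

\begin{lemma}\label{lem:csi}
For every code there is a profile $G$ such that $d=R_1/L$ satisfies $d\lesssim x-G(x)$ for all $x\ge\alpha_1$, and
\begin{equation}\label{eq:csi}
d\lesssim\tau+s_1-G(\tau+s_1)+\sum_{i\ge2}\Gamma_i(\tau,\infty)-\Gamma_k(b_1,\sigma)-\Gamma_j(\sigma,\infty)
\end{equation}
for all $0\le\tau\le b_1\le\sigma$ and all helpers $j,k$.
\end{lemma}
\begin{proof}
Let $J=\sum_{i\ge2}U_i$. Define $G(x)=\Hn(J\mid[J]_x)$ at multiples of $1/L$, and interpolate linearly. Each step adds one bit per slot, so $G$ is a profile. Given $[U_1]_x$ and $[J]_x$, the output $Y$ has at most $2^{\lceil xL\rceil+1}$ values per slot. By Lemma~\ref{lem:det},
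\begin{equation}\label{eq:low}
\Hn(w\mid[U_1]_x)\lesssim\In(U_1;Y\mid[U_1]_x)=\Hn(Y\mid[U_1]_x)-\Hn(J)\lesssim x-G(x).
\end{equation}
For $x\ge\alpha_1$ we have $[U_1]_x=0$, which gives the first claim.

Let $\tilde U=[U_1]_{\tau+s_1}$ and $E=\sum_{i\ge2}c_iU_i$. Any two of $\tilde U$, $[E]_\tau$ and $[Z]_\tau$ determine the third up to $O(1)$ values per slot. Also, $[Z]_\tau$ determines $[E]_{b_1}$ up to $O(1)$ values per slot, because $0\le c_1U_1\le4\rho^{b_1}$. Since $\tilde U$ is independent of $E$,
\[
\Hn([Z]_\tau)\gtrsim\Hn([E]_{b_1})+\Hn([Z]_\tau\mid E)\gtrsim\Hn([E]_{b_1})+\Hn(\tilde U),\qquad
\Hn(\tilde U,[Z]_\tau)\lesssim\Hn(\tilde U)+\Hn([E]_\tau).
\]
The secrecy bound of Lemma~\ref{lem:det} now gives
\begin{equation}\label{eq:high}
\In(w;\tilde U)\le\In(w;[Z]_\tau)+\Hn(\tilde U\mid[Z]_\tau)\lesssim\Hn([E]_\tau)-\Hn([E]_{b_1}).
\end{equation}

For a helper $i$ and $\tau\le\tau'$, put $H_i(\tau,\tau')=\Hn([U_i]_{\tau+s_i}\mid[U_i]_{\tau'+s_i})$, with $[U_i]_\infty=0$. This is additive over adjacent intervals. Given the inputs of the other helpers, $[U_i]_x$ and $[J]_x$ determine each other up to $O(1)$ values per slot. So do $[U_i]_{\tau+s_i}$ and $[E]_\tau$. Conditioning on the other helpers therefore shows that $H_i(\tau,\tau')\lesssim\Gamma_i(\tau,\tau')$, and that
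\[
\Hn([E]_{b_1})=\Hn([E]_{b_1}\mid[E]_\sigma)+\Hn([E]_\sigma)\gtrsim H_k(b_1,\sigma)+H_j(\sigma,\infty).
\]
Moreover, $\Hn([E]_\tau)\lesssim\sum_{i\ge2}H_i(\tau,\infty)$. Insert these two bounds in \eqref{eq:high}, and split each $H_i(\tau,\infty)$ at $b_1$ and $\sigma$. Two of the pieces cancel. Bound each remaining piece by the corresponding $\Gamma_i$, and add \eqref{eq:low} with $x=\tau+s_1$. The result is \eqref{eq:csi}.
\end{proof}

Suppose now that at most one helper is dominant. Let $j$ be that helper, or any helper if there is none. If some helper that is not dominant has $b_i>b_1$, let $k$ be such a helper with the largest $b_i$, and put $\sigma=b_k$. Then $s_k\ge s_1$. Otherwise put $\sigma=b_1$ and let $k$ be any helper. In both cases $\Gamma_i(\sigma,\infty)=0$ for all helpers $i\ne j$. By Lemma~\ref{lem:csi}, the number $d'=d-O(1/L)$ satisfies $d'\le\alpha_1-G(\alpha_1)$ and
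\begin{equation}\label{eq:red}
d'\le\tau+s_1-G(\tau+s_1)+\Bigl(\sum_{i\ge2}\Gamma_i(\tau,\sigma)-\Gamma_k(b_1,\sigma)\Bigr),\qquad0\le\tau\le b_1 .
\end{equation}
We may assume $d'\ge0$. Replace $G(x)$ by $\max\{G(x),x-d'\}$. Since $x-G(x)$ is nondecreasing, the new profile has increments at least as large as the old one, and it equals $x-d'$ for $x\ge\alpha_1$. Inequality \eqref{eq:red} survives. Indeed, the bracket is a sum of increments, and $\tau+s_1-G(\tau+s_1)$ is either unchanged or equal to $d'$.

For the new profile, $\Gamma_k(\tau,\sigma)=\sigma-\tau$ when $b_1\le\tau\le\sigma$. For $\tau\le b_1$ we have $\Gamma_1(\tau,\sigma)=\alpha_1-d'-G(\tau+s_1)$, and \eqref{eq:red} gives
\[
\sum_{i\ge1}\Gamma_i(\tau,\sigma)\ge\alpha_1-\tau-s_1+(\sigma-b_1)=\sigma-\tau .
\]
So \eqref{eq:fill} holds with $T=\sigma$, and the objective is $\alpha_1-G(\alpha_1)=d'$. Hence $d'\le d^*$, that is, $C\le Ld^*+c$.

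It remains to compare with unknown fading. The region $\Dc$ does not depend on the fading law, so take it uniform on $[1,2]$. For any code, some realization of $g$ has leakage at most the average. Hence Lemma~\ref{lem:csi} applies, and the secure GDoF is at most $d^*$. Conversely, if $(T,G)$ attains $d^*$, then $F(\varphi)=G(\varphi(T))$ and $d=(d^*,0,\dots,0)$ meet the hypotheses of Lemma~\ref{lem:keys} with $\eta=0$. Thus $(d^*,0,\dots,0)\in\Dc$, for all link strengths. This proves part (b).

\subsection{Lower bound}

Let $(T,G)$ attain $d^*$, and write $\lambda_i=\lambda_i(T)$. Between consecutive points of $\{0,\lambda_1,\dots,\lambda_K\}$, move the increase of $G$ to the top of the interval, with slope one. This keeps $G$ unchanged at these points and does not increase it elsewhere, so \eqref{eq:fill} is preserved. Now $G(x)=|\Uc\cap[0,x]|$ for $x\le\max_i\lambda_i$, where $\Uc$ is a union of at most $K$ intervals.

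Use \eqref{eq:signal} with $m=1$ and the following integer signals. The binary expansion of $J_i$ has independent uniform bits at the positions $0\le r<\lambda_iL$ with $r/L\in\Uc$, and zeros elsewhere. The expansion of $v_1$ has uniform bits at the other positions $0\le r<\lambda_1L$. The helpers have $v_i=0$. The data positions form at most $K+1$ runs. The sum $v_1+\sum_iJ_i$ and the carries into these runs, each at most $K$, determine $v_1$. The output $y_1$ determines this sum up to an error of bounded mean. Hence
\begin{equation}\label{eq:rate1}
\Ib(v_1;y_1)\ge Ld^*-O(1).
\end{equation}

We claim that $\Pr[\bar Z=\bar Z']=O(\rho^{-T})$ when $g$ is uniform on $[1,2]^K$. Let $\Delta_i=\rho^{-s_i}(J_i-J_i')/h_i$ and $D=\max_i|\Delta_i|$. A collision requires $|\sum_ig_i\Delta_i|<1$. Define
\[
\psi(k)=L\sum_i\Gamma_i(k/L,T)-(TL-k)\quad\text{for }0\le k\le TL,
\]
and $\psi(k)=0$ for $k>TL$. By \eqref{eq:fill}, $\psi\ge0$. The event $|\Delta_i|\le2^k$ fixes the bits of $J_i'$ above position $k+s_iL$ up to $O(1)$ choices. By independence of the transmitters,
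\[
\Pr[D\le2^k]=O\bigl(\rho^{-T}2^{k-\psi(k)}\bigr).
\]
So the event $D\le4$ contributes $O(\rho^{-T})$. For an integer $k\ge3$, the event $2^{k-1}<D\le2^k$ leads to a collision with probability at most $2^{2-k}$ over $g$. It therefore contributes $O(\rho^{-T}2^{-\psi(k)})$.

Most values of $k$ contribute nothing. Since $g_i\in[1,2]$, a collision requires two of the $|\Delta_i|$ to lie in $(2^k/(8K),2^k]$. If $J_i$ has no random bit at the positions $r_1\le r<r_2$, then $|J_i-J_i'|$ is less than $2^{r_1}$ or greater than $2^{r_2-1}$. So $k$ must lie within $O(1)$ of two of the sets
\[
\Uc_i=L\bigl((\Uc\cap[0,\lambda_i])-s_i\bigr).
\]
Only $O(1)$ such integers are near an endpoint of an interval of some $\Uc_i$. The others lie in $O(1)$ intervals, each contained in two of the $\Uc_i$. On such an interval $\psi$ has slope at most $-1$ and stays nonnegative, so the sum of $2^{-\psi(k)}$ over it is at most $2$. This proves the claim.

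By Markov's inequality, $\Hb(\bar Z)\ge LT-O(1)-\log\frac1\delta$ for all $g$ outside a set of measure $\delta$. For these $g$, Lemma~\ref{lem:leak} gives $\Ib(v_1;y_2)\le O(1)+\log\frac1\delta$. Part (a) follows from \eqref{eq:rate1} and Lemma~\ref{lem:outer}.\hfill$\square$

\section{Conclusion}\label{sec:concl}

We determined the secure GDoF region of the Gaussian wiretap channel with any number of users and helpers, for all link strengths, when the fading of the eavesdropper is unknown to the transmitters. Every code is matched, to within $O(\log\log P)$ bits, by a scheme that uses a random threshold and at most $K^2$ classes of aligned keys. For known coefficients we obtained the constant-gap capacity with at most one dominant helper, and for the symmetric channel with any number of helpers. We do not settle the case of known coefficients with several messages, or with several dominant helpers of general strengths. We also do not know whether the term $\log\log P$ in Theorem~\ref{thm:main} is needed, or whether its converse holds when the unknown coefficients stay constant in time.

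\appendices

\section{Proof of Lemma~\ref{lem:det}}\label{app:det}

An integer random variable with bounded mean absolute value has bounded entropy, and the bound is concave in that mean. This gives the following fact. If an integer sequence $\xi^n$ has an estimate $\hat\xi^n$ based on $\zeta$ with $\sum_t\E|\xi(t)-\hat\xi(t)|=O(n)$, then $\Hb(\xi^n\mid\zeta)=O(n)$.

Write $\rho^{\alpha_i}h_ix_i=2^{\lceil\alpha_iL\rceil}\omega_i+U_i+f_i$, with $\omega_i$ an integer and $f_i\in[0,1)$. The power constraint and the fact above give $\Hb(\omega)=O(n)$. Given $(Y,\omega)$, the output $y_1$ is a known sequence plus $\sum_if_i+z_1$. Hence
\[
\Ib(w;y_1^n)\le\Ib(w;Y)+\Hb(\omega)+\Ib(w;y_1^n\mid Y,\omega)\le\Ib(w;Y)+O(n),
\]
and so $\Hb(w\mid Y)=O(n)$.

For the eavesdropper, estimate $Z$ by $\rho^{-\kappa}y_2-\sum_{i:\beta_i\ge\kappa}c_i2^{\lceil\alpha_iL\rceil}\omega_i$. A transmitter with $\beta_i\ge\kappa$ contributes $c_if_i$ to the error, and $|c_i|\le|g_i|$. A transmitter with $\beta_i<\kappa$ has $s_i=\alpha_i$, and contributes at most $|g_i|(|x_i|+2)$. The noise and the rounding contribute a bounded mean. Thus $\Hb(Z\mid y_2^n,\omega,g)=O(n)$, and
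\[
\Ib(w;Z\mid g)\le\Ib(w;y_2^n\mid g)+\Hb(\omega)+\Hb(Z\mid y_2^n,\omega,g)=O(n).
\]

\section{Proof of Lemma~\ref{lem:outer}}\label{app:outer}

Use i.i.d.\ codebooks of length $N$ and rates $r_i$, divided into bins of $2^{N(\ell+1)}$ codewords (we ignore rounding). Each transmitter sends a uniformly chosen codeword from the bin of its message. The mean error probability vanishes by the multiple access coding theorem.

Let $Q$ be the i.i.d.\ law of $z^N$, and let $\Lambda(v^N,z^N)$ be the likelihood ratio of the channel with respect to $Q$. Let $\Lambda'$ equal $\Lambda$ when $\Lambda\le2^{N(\ell+1/2)}$, and $0$ otherwise. Under the joint law, $\log\Lambda$ is a sum of i.i.d.\ terms that are bounded above and have mean at most $\ell$. So the truncation removes an exponentially small mass.

Fix the messages and $z^N$, and average $\Lambda'$ over all tuples of codewords in the selected bins. Two tuples are independent unless they share a codeword, which happens for at most a fraction $K2^{-N(\ell+1)}$ of the pairs. Also $\E\Lambda'^2\le2^{N(\ell+1/2)}\E\Lambda=2^{N(\ell+1/2)}$. The variance of the average is therefore at most $K2^{-N/2}$. It follows that the law of $z^N$ given $w$ is exponentially close to $Q$ in mean total variation.

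Choose a code for which both the error probability and this distance are small. A distance $\epsilon$ from independence implies $\Ib(w;z^N)=O(\epsilon\log(|\mathcal W|/\epsilon))$, where $\mathcal W$ is the message set \cite[Lemma~1]{CN}. This tends to zero.

\section{Proof of Lemma~\ref{lem:leak}}\label{app:leak}

Let $\tilde y=\rho^{-\kappa}y_2/\gamma=\sum_i\tilde c_iX_i+\rho^{-\kappa}z_2/\gamma$, where $\tilde c_i=\rho^{\beta_i-\kappa-\alpha_i}g_i/h_i$. We have $|\tilde c_i|\le|c_i|\le|g_i|$. If $\beta_i\ge\kappa$ then $\tilde c_i=c_i$, and otherwise $|c_i|X_i\le|g_i|/\gamma$. Write
\[
\Ib(v;\tilde y\mid g)=\hd(\tilde y\mid g)-\hd(\tilde y\mid v,J,g)-\Ib(J;\tilde y\mid v,g).
\]
The first term is at most $L\sum_tT_t+O(m)$, because $\E\tilde y(t)^2=O(\rho^{2T_t})$.

The second entropy is at least $-O(m)$. For $\kappa=0$ this is due to $z_2$. For $\kappa>0$, some transmitter has $\beta_i-\alpha_i=\kappa$, and so $\tilde c_i=g_i/h_i$. Its term $\tilde c_ie_i$ has conditional entropy $\E\log|g_i/h_i|$ per slot, which is bounded below because $g_i$ has a bounded density or lies in $[1,2]$.

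Finally, $\tilde y-\sum_i\tilde c_iv_i$ estimates $\bar Z$ with an error of bounded mean. Since $\bar Z$ is a function of $(J,g)$, the last term satisfies $\Ib(J;\tilde y\mid v,g)\ge\Hb(\bar Z\mid g)-O(m)$.

\section{Proof of Corollary~\ref{cor:sym}}\label{app:sym}

By the arguments of Section~\ref{sec:known}, it suffices to show that $d^*\ge d_M(\alpha)$ and that Lemma~\ref{lem:csi} implies $d\lesssim d_M(\alpha)$. We use that lemma with $\sigma=b_1$.

For $\alpha\le1/2$ we have $b_1=0$ and $s_1=1$. The choice $T=0$, $G=0$ gives $1$, and $d\lesssim1$.

For $1/2\le\alpha\le1$ we have $b_1=2\alpha-1$ and $s_1=2-2\alpha$, while the helpers have $b_i=\alpha$ and $s_i=0$. The stated value is $1-\pi$, where
\[
\pi=\max\Bigl\{\frac{b_1}{M+1},\ \frac{\min\{b_1,s_1\}}M\Bigr\}.
\]
Take $T=b_1$, and let $G$ have slope one on $[b_1-\pi,b_1]$ and slope zero elsewhere. The objective is $1-\pi$. For $\tau\ge b_1-\pi$, one helper alone gives \eqref{eq:fill}. For smaller $\tau$, the left side of \eqref{eq:fill} is $M\pi+\min\{\pi,(b_1-\tau-s_1)^+\}\ge b_1-\tau$. For the upper bound, Lemma~\ref{lem:csi} gives $d\lesssim1-G(1)\le1-G(\alpha)$. The choices $\tau=0$ and $\tau=(b_1-s_1)^+$ in \eqref{eq:csi} give
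\[
d\lesssim s_1+MG(\alpha),\qquad d\lesssim\max\{b_1,s_1\}+(M-1)G(\alpha).
\]
Eliminating $G(\alpha)$ and using $b_1+s_1=1$ yields $d\lesssim1-\pi$.

For $\alpha\ge1$ we have $b_1=1$ and $s_1=0$, while the helpers have $b_i=(2-\alpha)^+$. The stated value is $d_M=\min\{b_2,M\alpha/(M+1)\}$. Take $T=b_2$ and $G(x)=(x-d_M)^+$, so that the objective is $d_M$. The left side of \eqref{eq:fill} is
\[
T-\max\{\tau,d_M\}+M\min\{T-\tau,\alpha-d_M\},
\]
which is at least $T-\tau$ because $M(\alpha-d_M)\ge d_M$. For the upper bound, $\tau=b_2$ in \eqref{eq:csi} gives $d\lesssim b_2$. The choice $\tau=0$ gives $d\lesssim MG(\alpha)$. Together with $d\lesssim\alpha-G(\alpha)$, this yields $d\lesssim M\alpha/(M+1)$.

\section{Constant thresholds in Remark~\ref{rem:ex}}\label{app:ex}

Here $\kappa=0$ and $(s_1,s_2,s_3)=(3,0,1)$. Let $T$ be a constant in $[0,5]$.

If $T\ge3$, apply \eqref{eq:E} with $B=\emptyset$, and then \eqref{eq:R} with $S=\{1\}$ and $A=\{p:i\in p\}$ for each $i$. This gives
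\[
T\le\sum_{i=1}^3\bigl(\max\{4,\lambda_i(T)\}-d_1\bigr)=T+9-3d_1,
\]
so $d_1\le3$.

If $T\le3$, put $\vartheta=\min\{T,1\}$ and $B=\{(i,p)\in\Ec:\lambda_p(T)-s_i\le T-\vartheta\}$. The $s_i$ differ by at least $1$, so each class has at most one pair outside $B$. By \eqref{eq:E}, the classes with members have total rate at least $\vartheta$. They all satisfy $\lambda_p(T)\le3+\vartheta=\lambda_1(T)$. So \eqref{eq:R} gives $d_1\le3$ again.

\end{document}
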